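# Minimal clearing states without flooding: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besting, Hoefer and Huth showed that the minimal clearing state of a financial network with monotone piecewise-linear payments and default costs can be computed in strongly polynomial time. We give a short, self-contained proof with one kind of step and one invariant. It uses no graph decomposition, no spectral theory and no separate construction for default costs. The same argument saves a factor of $n$ in the running time and also gives the maximal clearing state.

## 1. Introduction

### The theorem

A *financial network* is a directed graph with $n$ banks and $m$ edges, without loops or parallel edges. An edge $e=(j,i)$ is a debt $\ell_e\ge0$ of $j$ to $i$, and $L_j$ is the total debt of $j$. Bank $j$ has external assets $c_j\ge0$ and default rates $\alpha_j,\beta_j\in[0,1]$. If it receives $z$ from other banks, its assets are

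$$
h_j(z)=\begin{cases}c_j+z&\text{if }c_j+z\ge L_j,\\ \alpha_jc_j+\beta_jz&\text{otherwise.}\end{cases}
$$

With assets $a_j$, it pays $p_e(a_j)\in[0,\ell_e]$ on each outgoing edge $e$, and these payments sum to $\min(a_j,L_j)$. Each $p_e$ is nondecreasing and has *borders* $0=b_0<\dots<b_{k_e}=L_j$. It is affine on each $[b_{r-1},b_r)$ and constant on $[L_j,\infty)$. Put $k=\sum_e k_e\ge m$.

Let $P_i(a)=\sum_{e=(j,i)}p_e(a_j)$, and let $h$ act coordinatewise. A *clearing state* is a vector $a\ge0$ with $a=h(P(a))$. The *minimal* clearing state is the coordinatewise least one.

**Theorem 1.** *The minimal clearing state can be computed with $O((n+k)n^3)$ arithmetic operations and comparisons. On rational input, all numbers computed have polynomial bit length, so the algorithm is strongly polynomial.*

### Previous work

The model is due to Eisenberg and Noe [6], and default costs to Rogers and Veraart [9]. Both papers compute the maximal clearing state for proportional payments. For more general payments with default costs, polynomial algorithms for the maximal state, based on linear programming, appear in [1] and [4]. Kabanov and Sidorenko [7] approach the minimal state of a related model by mixed-integer programming.

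Theorem 1 is the main result of Besting, Hoefer and Huth [1, Theorem 1 and Corollary 1]. Their bound $O((n+k+m)(n^3+m))$ equals the one above, since $m\le k$ and $m\le n^2$. To my knowledge, theirs is the only previous proof.

Their algorithm injects the external assets gradually and follows the minimal clearing state. That state can jump, so they decompose a graph of active edges into strongly connected components and use two kinds of step:

- A *flooding* step raises payments in a sink component. It uses the Perron–Frobenius theorem.
- An *injection* step raises external assets. It uses the nonsingularity of weakly chained diagonally dominant matrices.

Default costs require a further layer, with auxiliary banks and changes to the network during the run.

### What is new

We leave the network fixed and raise the banks' incomes. A single invariant shows that each linear system is nonsingular, that its solution is nonnegative, and that we never overshoot. The only outside result we use is that Gaussian elimination solves a nonsingular system of order $n$ in $O(n^3)$ operations on numbers of polynomial bit length [5]. Even Tarski's theorem is not needed.

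The proof uses neither continuity nor conservation of money, which is why default costs need no special treatment. It is complete at the end of Section 4. Section 5 then improves the bound to $O((n+k)n^2)$ and obtains the same bound for the maximal state and for the range clearing problem of [1]. We do not treat the results of [1] on claims trades.

Several ingredients have precedents. Ascending through the linear pieces by solving linear systems is also the plan of [1]. Raising variables while keeping a set of equations satisfied is classical in least-element complementarity problems [3, 8, 11]. Lemma 1 is an analogue of the M-matrix property of least solutions of such problems (see [10]). The invariant is a form of the lattice-theoretic notion of groundedness [2].

## 2. The algorithm

Consider a directed graph on $\{1,\dots,n\}$ without parallel edges. Each edge $e$ carries a bounded nondecreasing function $f_e:[0,\infty)\to[0,\infty)$ and a finite set $B_e\ni0$, such that $f_e$ is affine on each interval of $[0,\infty)\setminus B_e$. Jumps at points of $B_e$ are allowed. The input lists these points in order, the values there, and the affine pieces. Put

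$$
F_i(x)=\sum_{e=(j,i)}f_e(x_j),\qquad N=\sum_e|B_e|.
$$

**Theorem 2.** *The map $F$ has a least fixed point. The algorithm below finds it in at most $n+6N$ steps of $O(n^3)$ operations each. On rational input, all numbers have polynomial bit length.*

Theorem 1 will be the case $F=P\circ h$, where $x_i$ is the income of bank $i$ from other banks.

The *breakpoints* of a vertex $j$ are $0$ and the points of $B_e$ for the edges $e$ leaving $j$. Given $x\ge0$, define:

- $u_j$, the least breakpoint of $j$ greater than $x_j$, or $\infty$ if there is none;
- $M_{ij}\ge0$, the slope of $f_{(j,i)}$ on $(x_j,u_j)$, or $0$ if $(j,i)$ is not an edge;
- $S=\{i: F_i(x)=x_i\text{ and }x_i\text{ is not a breakpoint of }i\}$.

A nondecreasing function can only jump upwards, so

$$
F(y)\ge F(x)+M(y-x)\qquad\text{whenever }x\le y\le u. \tag{1}
$$

**Algorithm.** Start with $x=0$. While some $v$ has $F_v(x)>x_v$, choose any such $v$ and do the following step.

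1. Solve the linear system
$$
d_v=1,\qquad d_i=(Md)_i\ \ (i\in S),\qquad d_i=0\ \ (i\notin S\cup\{v\}). \tag{2}
$$
2. Replace $x$ by $x'=x+td$, where $t$ is the largest number satisfying
$$
x+td\le u\qquad\text{and}\qquad g(t):=F_v(x)+t(Md)_v-(x_v+t)\ge0. \tag{3}
$$

In words, we raise $x_v$ and let the vertices of $S$ follow, until $x_v$ catches up with its linearly predicted income or some coordinate reaches a breakpoint.

*Example.* Two banks owe each other $1$, there are no default costs, and $c=(\varepsilon,0)$. For $\varepsilon=0$ the algorithm stops at once. For $0<\varepsilon<1$ it visits $(0,0)$, $(0,\varepsilon)$, $(1-\varepsilon,1)$ and $(1,1)$. The jump at $\varepsilon=0$ is what requires flooding in [1]. Here it is an ordinary step in which $g$ happens to be constant.

## 3. Proof of Theorem 2

Write $\wedge$ for the coordinatewise minimum. Call $x\ge0$ **grounded** if, for every $y\ge0$,

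$$
y\ge x\wedge F(y)\quad\Longrightarrow\quad y\ge x.
$$

Informally, no part of $x$ is a circulation supported only by itself. The starting point $0$ is grounded.

This invariant gives correctness. When the algorithm stops, $F(x)\le x$, so $y=F(x)$ satisfies $y\ge F(y)$ by monotonicity. Groundedness gives $F(x)\ge x$, so $x$ is a fixed point. Every fixed point $y$ satisfies $y\ge x\wedge F(y)$, and hence $y\ge x$.

**Lemma 1.** *Let $x$ be grounded and let $w\in\mathbb R^n$. Suppose that every $i$ with $w_i>0$ satisfies $i\in S$ and $w_i\le(Mw)_i$. Then $w\le0$.*

*Proof.* Put $y=x-\varepsilon w^+$, where $w^+$ is the positive part of $w$. Only coordinates in $S$ change, and these are not at breakpoints. So for small $\varepsilon>0$ we have $y\ge0$ and $F(y)=F(x)-\varepsilon Mw^+$.

If $w_i\le0$, then $y_i=x_i$. If $w_i>0$, then $w_i\le(Mw)_i\le(Mw^+)_i$, so

$$
F_i(y)=x_i-\varepsilon(Mw^+)_i\le x_i-\varepsilon w_i=y_i.
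$$

Thus $y\ge x\wedge F(y)$. Groundedness gives $y\ge x$, that is, $w^+=0$. ∎

**Lemma 2.** *If $x$ is grounded, then the step is well defined, $d\ge0$, $t>0$, and $x'$ is grounded.*

*Proof.* If $w$ solves the homogeneous version of (2), then Lemma 1 applies to both $w$ and $-w$, so $w=0$. Hence (2) has a unique solution $d$. Lemma 1 applied to $-d$ gives $d\ge0$.

The linear inequalities (3) hold strictly at $0$. By (1), any $\tau\ge0$ satisfying them has $\tau\le F_v(x+\tau d)\le\sup F_v<\infty$. So $t$ exists and is positive. Since $g$ is affine with $g(0)>0$ and $g(t)\ge0$, we have $g>0$ on $[0,t)$.

Now let $y\ge x'\wedge F(y)$. We must show that $y\ge x'$. Replacing $y$ by $y\wedge x'$ preserves the hypothesis, because $F$ is monotone, so assume $y\le x'$. Since $x\le x'$ and $x$ is grounded, we also have $y\ge x$. Thus (1) applies to $y$. Put

$$
s=y_v-x_v\in[0,t],\qquad w=sd-(y-x).
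$$

The vector $w$ vanishes outside $S$. If $w_i>0$, then $i\in S$ and $y_i<x'_i$. The hypothesis on $y$ and (1) then give

$$
y_i\ge F_i(y)\ge x_i+(M(y-x))_i .
$$

Since $d_i=(Md)_i$, this says that $w_i\le(Mw)_i$. Lemma 1 now yields $y-x\ge sd$. Using (1) again,

$$
F_v(y)\ge F_v(x)+s(Md)_v=y_v+g(s).
$$

If $s<t$, then $y_v$ is smaller than both $x'_v$ and $F_v(y)$, contrary to the hypothesis. So $s=t$ and $y\ge x+td=x'$. ∎

**Lemma 3.** *Over the whole run, vertices leave $S$ at most $4N$ times, and there are at most $n+6N$ steps.*

*Proof.* Say that an edge $e=(j,i)$ has an *event* in a step if $x_j$ arrives at or departs from a point of $B_e$. Since $x$ never decreases, there are at most $2N$ events in total. No step passes over a breakpoint, so an edge without an event satisfies $f_e(x'_j)=f_e(x_j)+tM_{ij}d_j$.

Suppose $i\in S$ and no edge incident to $i$ has an event. Then $F_i(x')=x_i+t(Md)_i=x'_i$ and $x_i\le x'_i<u_i$, so $i$ stays in $S$. Thus every departure from $S$ can be charged to an endpoint of an edge with an event. This gives at most $4N$ departures, and hence at most $n+4N$ entries into $S$.

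In a step without events, $x'_j<u_j$ for all $j$, so $g(t)=0$ by the maximality of $t$. Then $F_v(x')=x'_v$ and $x_v<x'_v<u_v$, so $v$ enters $S$. There are therefore at most $n+4N$ steps without events, and at most $2N$ other steps. ∎

**Cost of a step.** With a pointer into each list $B_e$, we obtain $F(x)$, $u$, $M$ and $S$ in $O(n^2)$ operations. Solving (2) and finding $t$ take $O(n^3)$.

**Bit length.** Let $\lambda$ be the input length. The nonzero entries of $M$ are input numbers, so solving (2) involves only numbers of $\lambda^{O(1)}$ bits. The step length $t$ is either $(u_j-x_j)/d_j$ for some $j$, or $(F_v(x)-x_v)/(1-(Md)_v)$. Here $F_v(x)$ is a sum of values and affine expressions listed in the input.

Hence $x'=Qx+q$, where the entries of $Q$ and $q$ have $\lambda^{O(1)}$ bits regardless of the bit length of $x$. A common denominator of $x$ therefore gains only $\lambda^{O(1)}$ bits per step. The numerators are bounded accordingly, because $x$ lies between $0$ and the final fixed point, so $x_i\le\sup F_i$. This proves Theorem 2. ∎

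## 4. Proof of Theorem 1

For $e=(j,i)$ put $f_e=p_e\circ h_j$, so that $F=P\circ h$. The function $h_j$ is nondecreasing because $\alpha_j,\beta_j\in[0,1]$. Hence $f_e$ is nondecreasing, with values in $[0,\ell_e]$.

Let $B_e$ consist of the points $\min\{z\ge0:h_j(z)\ge b\}$, where $b$ ranges over the borders of $p_e$. The border $0$ gives the point $0$, and the border $L_j$ gives the solvency threshold $\max(L_j-c_j,0)$. On an interval avoiding $B_e$, the function $h_j$ is therefore affine and takes values in a single piece of $p_e$. So $f_e$ is affine there. We have $N\le k+m\le2k$, and these data are computed in $O(n+k)$ operations on numbers of polynomial bit length.

Compute the least fixed point $x$ of $F$ by Theorem 2. Then $h(x)$ is a clearing state, since $h(P(h(x)))=h(x)$. If $a$ is any clearing state, then $P(a)$ is a fixed point of $F$. Hence $P(a)\ge x$ and $a=h(P(a))\ge h(x)$. So $h(x)$ is the minimal clearing state. ∎

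## 5. Three by-products

**Theorem 3.** *Each of the following can be done in strongly polynomial time, with $O((n+k)n^2)$ operations:*

*(a) computing the minimal clearing state;*

*(b) computing the maximal clearing state;*

*(c) in a network without default costs (all $\alpha_j=\beta_j=1$), finding a clearing state $a$ with $\underline a\le a\le\overline a$, or deciding that none exists. Here $\underline a\ge0$, and entries of $\overline a$ may be infinite.*

*Proof.* (a) We show that the algorithm of Theorem 2 can be run in $O((n+N)n^2)$ operations. For $T\subseteq S$, the matrix $A_T=I-M_{TT}$ is invertible: extend a kernel vector $w$ by zeros and apply Lemma 1 to $\pm w$. We maintain $A_S^{-1}$, which gives $d_S=A_S^{-1}M_{Sv}$ in $O(n^2)$ operations. Initially $S$ is empty.

If a matrix $C$ and its extension by one row and column are both invertible, then

$$
\begin{pmatrix}C&q\\ r&\gamma\end{pmatrix}^{-1}
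=\begin{pmatrix}C^{-1}&0\\0&0\end{pmatrix}
+\frac1{\gamma-rC^{-1}q}\begin{pmatrix}-C^{-1}q\\1\end{pmatrix}\begin{pmatrix}-rC^{-1}&1\end{pmatrix}.
$$

The last row and column of the left side determine the rank-one term. So either inverse yields the other in $O(n^2)$ operations.

Suppose a step changes $S$ to $S'$. No vertex of $S\cap S'$ has met a breakpoint, so $A_{S\cap S'}$ is unchanged. Delete the vertices of $S\setminus S'$ one at a time, and then insert those of $S'\setminus S$ using the new $M$. By Lemma 3 there are $O(n+N)$ updates in total. Each stored matrix is the inverse of some $A_T$, so its entries have polynomial bit length by Cramer's rule.

(b) Let $U_i$ be the total debt owed to $i$. For $e=(j,i)$ put

$$
\tilde f_e(z)=\ell_e-f_e(\max(U_j-z,0)).
$$

These functions satisfy the assumptions of Section 2, with at most $|B_e|+1$ breakpoints each. Both $F$ and the resulting map $\tilde F$ take values in the box $[0,U]$, and $\tilde F(y)=U-F(U-y)$ on that box. If $y$ is the least fixed point of $\tilde F$, then $U-y$ is the greatest fixed point of $F$. As in Section 4, $h(U-y)$ is the maximal clearing state.

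(c) Apply Section 4 with $h_j(z)=\max(\underline a_j,c_j+z)$, which needs at most one more breakpoint per edge. This gives the least solution $a$ of $a=\max(\underline a,c+P(a))$.

Suppose $a^*$ is a clearing state in the given range. It solves the same equation, so $a\le a^*\le\overline a$. Since $a\ge c+P(a)$, we have $a^*-a\le P(a^*)-P(a)$. On the other hand,

$$
\sum_i\bigl(P_i(a^*)-P_i(a)\bigr)=\sum_j\bigl(\min(a^*_j,L_j)-\min(a_j,L_j)\bigr)\le\sum_j(a^*_j-a_j).
$$

So equality holds in every coordinate, and $a=c+P(a)$. It therefore suffices to test whether $a$ itself is a clearing state with $a\le\overline a$. ∎
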